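\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness for the Navier--Stokes equations]
{A short proof of the Chen--Miao--Zhang uniqueness theorems for the 3D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two theorems of Chen, Miao and Zhang on the uniqueness of weak solutions of the 3D Navier--Stokes equations in critical Besov classes. An energy identity in $\dot H^{-1/2}$ and Green's formula in a half-space replace the paraproduct calculus and the losing derivative estimates.
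\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{NS}
\left\{
\begin{array}{l}
u_t-\Delta u+u\cdot\na u+\na\pi=0,\\
\dv u=0,\\
u(0)=u_0,
\end{array}
\right.
\end{equation}
for the velocity $u$ and the pressure $\pi$ of a viscous incompressible fluid filling $\R^3$. For square integrable data, Leray \cite{Ler} constructed global solutions in the energy space
\[
\mathcal L_T=L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]
We are interested in additional conditions under which such solutions are unique. Our notion of solution is that of \cite{CMZ}.

\begin{definition}\label{def}
Let $u_0\in L^2$ be divergence free. A \emph{weak solution} of \eqref{NS} on $(0,T)$ is a divergence free field $u\in\mathcal L_T$, weakly continuous from $[0,T]$ to $L^2$, such that $u(0)=u_0$ and
\[
\la u(t),\phi(t)\ra-\la u(s),\phi(s)\ra
=\int_s^t\big(\la u,\phi_t\ra-\la\na u,\na\phi\ra+\la u\otimes u,\na\phi\ra\big)\,dt'
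\]
for all $0\le s\le t\le T$ and all divergence free $\phi\in C_0^\infty([s,t]\times\R^3)$. It is a \emph{Leray--Hopf weak solution} if, moreover,
\[
\|u(t)\|_2^2+2\int_0^t\|\na u\|_2^2\,dt'\le\|u_0\|_2^2,\qquad 0\le t\le T.
\]
\end{definition}

The classical uniqueness class, due to Prodi \cite{Pro} and Serrin \cite{Ser}, is
\[
L^q(0,T;L^p),\qquad \frac2q+\frac3p=1,\quad 3<p\le\infty.
\]
It was enlarged by Kozono and Taniuchi \cite{KT} using $BMO$, by Gallagher and Planchon \cite{GP} using Besov spaces, and by Germain \cite{Ger} using multiplier spaces. Chen, Miao and Zhang \cite{CMZ} then proved two theorems on the classes $L^q(0,T;B^r_{p,\infty})$ with
\begin{equation}\label{crit}
\frac2q+\frac3p=1+r,\qquad 1\le p\le\infty,\quad 1<q<\infty,
\end{equation}
and on the endpoint class $L^1(0,T;B^1_{\infty,\infty})$.

Our aim is to prove both theorems in full by simpler means. The first one is \cite[Theorem 1.2]{CMZ}.

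\begin{theorem}\label{thm1}
Let $u$ and $v$ be Leray--Hopf weak solutions on $(0,T)$ with data $u_0$ and $v_0$. Suppose that $u\in L^q(0,T;B^r_{p,\infty})$, where $(p,q,r)$ satisfies \eqref{crit} and $r>0$. Then, for $0\le t\le T$,
\begin{multline*}
\|u(t)-v(t)\|_2^2+\int_0^t\|\na(u-v)\|_2^2\,dt'\\
\le\|u_0-v_0\|_2^2\exp\Big\{C\int_0^t\big(e+\|u\|_{B^r_{p,\infty}}\big)^q\,dt'\Big\}.
\end{multline*}
In particular, $u_0=v_0$ implies $u=v$.
\end{theorem}

\begin{remark}
The hypotheses in \cite{CMZ} are $0<r\le1$, $\frac3{1+r}<p\le\infty$ and $(p,r)\ne(\infty,1)$. They imply $1<q<\infty$, so they are covered. For this theorem we keep the frequency splitting of \cite{CMZ}, and the gain is modest. We use the splitting only at a fixed time, to prove one inequality (Lemma \ref{tri}). That inequality gives both the Gronwall estimate and, by dominated convergence, the identity for $\la u,v\ra$, for whose proof \cite{CMZ} refers to \cite{Ger}.
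\end{remark}

The second theorem, which contains \cite[Theorem 1.4]{CMZ}, is the harder one and is where the main simplification lies. No energy inequality is assumed in it.

\begin{theorem}\label{thm2}
Let $u$ and $v$ be weak solutions on $(0,T)$ with the same data. Then $u=v$ in each of the following cases.

(a) $u\in L^{q_1}(0,T;B^{r_1}_{p_1,\infty})$ and $v\in L^{q_2}(0,T;B^{r_2}_{p_2,\infty})$, where both triples $(p_i,q_i,r_i)$ satisfy \eqref{crit} and $\max(r_1,r_2)>-\frac12$.

(b) $u,v\in L^1(0,T;B^1_{\infty,\infty})$.
\end{theorem}

\begin{remark}
In \cite{CMZ}, case (a) is stated for $r_i\in(-1,0]$, $\frac3{1+r_i}<p_i\le\infty$ and $r_1+r_2>-1$. These conditions give $2\le q_i<\infty$ and $\max(r_1,r_2)>-\frac12$, so they imply ours.
\end{remark}

\begin{remark}
We know of two earlier approaches. In \cite{CMZ} each dyadic block of $u-v$ is estimated separately, by Bony's decomposition and a commutator formula. Case (b) requires in addition the losing derivative estimates that go back to Chemin and Lerner \cite{CL}. May \cite{May} treats case (a) for $q_1,q_2>2$ by showing that each solution is smooth for $t>0$ and satisfies $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$. He uses paraproducts in Chemin--Lerner spaces, the local theory of mild solutions and a blow-up criterion. His result needs no condition on $\max(r_1,r_2)$, and we do not recover that extension.

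The proof below uses none of these tools. It follows the single quantity $\|u-v\|_{\dot H^{-1/2}}$. At this level the energy identity holds for any two weak solutions with the same data. Its cubic term is controlled by $\|u-v\|_3^3$, and the only cancellation needed comes from integration by parts. Cases (a) and (b) both end with the ordinary Gronwall lemma.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The idea of estimating the difference of two solutions in $\dot H^{-1/2}$ comes from Marchand and Paicu \cite{MP}, who gave a very short proof of uniqueness in $C([0,T);L^3)$. Proving commutator estimates by harmonic extension is the method of Lenzmann and Schikorra \cite{LS}. The cut-off frequency is chosen as in \cite[Lemma 3.1]{CMZ}; compare the dissipation wavenumber of \cite{CS}. Our $L^3$ bound is an elementary relative of the refined Sobolev inequalities \cite{GMO}. The last step in case (b) is Yudovich's argument \cite{Yud}; see \cite{AB,Coz} for related uniqueness results for active scalars.
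\end{remark}

\noindent{\bf Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. The space of divergence free fields in $H^1$ is denoted by $V$. We put $\Lambda=(-\Delta)^{1/2}$, $\|f\|_{\dot H^s}=\|\Lambda^sf\|_2$ and $R_i=\pa_i\Lambda^{-1}$. Repeated coordinate indices are summed. Constants $C$ depend only on the exponents.

\section{Preliminaries}

Fix smooth nonnegative radial functions $\chi$ and $\varphi$, supported in $\{|\xi|\le\frac43\}$ and $\{\frac34\le|\xi|\le\frac83\}$, with $\chi+\sum_{j\ge0}\varphi(2^{-j}\cdot)=1$. Set
\[
\Delta_{-1}=\chi(D),\qquad \Delta_j=\varphi(2^{-j}D)\quad(j\ge0),\qquad S_N=\sum_{-1\le j<N}\Delta_j=\chi(2^{-N}D).
\]
The Besov space $B^r_{p,\infty}$ is defined by the norm
\[
\|f\|_{B^r_{p,\infty}}=\sup_{j\ge-1}2^{jr}\|\Delta_jf\|_p .
\]
The operators $S_N$ are bounded on it uniformly in $N$, and they converge strongly to the identity on $L^2$ and on $H^1$.

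We use the following textbook facts \cite{BCD,Ste}: the boundedness of the Riesz transforms $R_i$ on $L^3$, and the Bernstein, Sobolev and interpolation inequalities
\begin{align}
\|\na^k\Delta_jf\|_m&\le C2^{j(k+\frac3p-\frac3m)}\|\Delta_jf\|_p, &&1\le p\le m\le\infty,\ k=0,1,\label{bern}\\
\|f\|_{\frac{2m}{m-2}}&\le C\|f\|_{\dot H^{3/m}}, &&3\le m\le\infty,\label{sob}\\
\|f\|_{\dot H^{s+\theta}}&\le\|f\|_{\dot H^{s}}^{1-\theta}\|f\|_{\dot H^{s+1}}^{\theta}, &&0\le\theta\le1.\label{int}
\end{align}
The Besov hypotheses with $q>1$ enter only through the next lemma.

\begin{lemma}\label{freq}
Let $(p,q,r)$ satisfy \eqref{crit}. Let $\eps>0$, let $N\ge0$ be an integer, put $\lam=2^N$, and suppose that
\begin{equation}\label{lam}
\|a\|_{B^r_{p,\infty}}\le\eps\lam^{2/q}.
\end{equation}
Then
\begin{align}
\|\Delta_ja\|_m&\le C\eps\,2^{j(1-\frac3m)}(\lam/2^j)^{2/q},\qquad p\le m\le\infty,\quad j\ge-1,\label{block}\\
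\|\na S_Na\|_\infty&\le C\eps\lam^2.\label{low}
\end{align}
If $s\in\{0,\frac12\}$, $r>-s$ and $m=\max(p,\frac3{1-s})$, then also
\begin{equation}\label{high}
\sum_{j\ge N}2^{-js}\|\Delta_ja\|_m\le C\eps\lam^{1-s-\frac3m}.
\end{equation}
The least $\lam$ for which \eqref{lam} holds satisfies
\begin{equation}\label{least}
\lam^2\le1+4\eps^{-q}\|a\|_{B^r_{p,\infty}}^q.
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac3p-r=1-\frac2q$, \eqref{block} follows from \eqref{bern}. It gives $\|\na\Delta_ja\|_\infty\le C\eps\lam^2(2^j/\lam)^{2-2/q}$, which sums over $j<N$ to \eqref{low} because $q>1$. When \eqref{block} is inserted in \eqref{high}, the power of $2^j$ is $1-s-\frac3m-\frac2q$. This equals either $-s-r$ or $-\frac2q$, so it is negative, and \eqref{high} follows. Finally, either the least $\lam$ is $1$, or \eqref{lam} fails for $\lam/2$. This gives \eqref{least}.
\end{proof}

We end the section with the form in which the equation will be used. Let
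\[
b(f,a,g)=\int_{\R^3}(f\cdot\na a)\cdot g\,dx .
\]
Since $H^1\subset L^4$, this form is continuous on $V^3$, and $b(f,a,g)=-b(f,g,a)$ there. For the same reason a weak solution satisfies $u\otimes u\in L^1(0,T;L^2)$. Divergence free test fields are dense in $V$ \cite{Soh}, so Definition \ref{def} shows that $u$ is absolutely continuous with values in the dual $V'$, with $u_t\in L^1(0,T;V')$ given by
\begin{equation}\label{weak}
\la u_t,\phi\ra+\la\na u,\na\phi\ra=\la u\otimes u,\na\phi\ra=b(u,\phi,u),\qquad\phi\in V.
\end{equation}
If $P$ is a Fourier multiplier whose symbol is real, radial, bounded and compactly supported, then $\la Pf,g\ra$ is a bounded symmetric bilinear form on $V'$. Hence, when $f$ and $g$ are weak solutions or differences of weak solutions, $\la Pf,g\ra$ is absolutely continuous in time and
\begin{equation}\label{prod}
\frac d{dt}\la Pf,g\ra=\la f_t,Pg\ra+\la g_t,Pf\ra .
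\end{equation}

\section{Proofs of Theorems}

Throughout this section $w=u-v$.

\subsection{The proof of Theorem \ref{thm1}}

Let $(p,q,r)$ be as in the theorem.

\begin{lemma}\label{tri}
Let $a\in V\cap B^r_{p,\infty}$, and let $f,g\in V$ satisfy $\|f\|_2,\|g\|_2\le X_0$ and $\|\na f\|_2,\|\na g\|_2\le Y_0$. Then
\[
|b(f,a,g)|\le\tfrac12Y_0^2+C\big(1+\|a\|_{B^r_{p,\infty}}^q\big)X_0^2 .
\]
\end{lemma}

\begin{proof}
Take the least $\lam=2^N$ satisfying \eqref{lam}, and let $m=\max(p,3)$. We have $b(f,a,g)=b(f,S_Na,g)-b(f,g,a-S_Na)$. By \eqref{low}, \eqref{high} with $s=0$, \eqref{sob} and \eqref{int},
\begin{align*}
|b(f,a,g)|&\le\|\na S_Na\|_\infty X_0^2+\|a-S_Na\|_m\|f\|_{\frac{2m}{m-2}}Y_0\\
&\le C\eps\big(\lam^2X_0^2+(\lam X_0)^{1-\frac3m}Y_0^{1+\frac3m}\big)\le C\eps(\lam^2X_0^2+Y_0^2).
\end{align*}
Choose $\eps$ so that $C\eps=\frac12$ and use \eqref{least}.
\end{proof}

Now apply \eqref{prod} with $P=S_n$, and then \eqref{weak}:
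\begin{multline*}
\la S_nu(t),v(t)\ra+2\int_0^t\la\na S_nu,\na v\ra\,dt'\\
=\la S_nu_0,v_0\ra+\int_0^t\big(b(v,S_nu,v)-b(u,u,S_nv)\big)\,dt'.
\end{multline*}
By Lemma \ref{tri}, the last integrand is bounded, uniformly in $n$, by an integrable function of time. Whenever $u(t'),v(t')\in V$, it converges to
\[
b(v,u,v)-b(u,u,v)=-b(w,u,v)=b(w,u,w),
\]
where we used $b(w,u,u)=0$. We may therefore let $n\to\infty$. Subtracting twice the resulting identity from the sum of the energy inequalities for $u$ and $v$, we get
\[
\|w(t)\|_2^2+2\int_0^t\|\na w\|_2^2\,dt'\le\|w(0)\|_2^2-2\int_0^tb(w,u,w)\,dt'.
\]
Lemma \ref{tri} with $f=g=w$ turns this into
\[
\|w(t)\|_2^2+\int_0^t\|\na w\|_2^2\,dt'\le\|w(0)\|_2^2+C\int_0^t\big(1+\|u\|_{B^r_{p,\infty}}^q\big)\|w\|_2^2\,dt',
\]
and Gronwall's lemma proves Theorem \ref{thm1}.\qed

\subsection{The proof of Theorem \ref{thm2}}

Set
\[
X=\|w\|_{\dot H^{-1/2}},\qquad Y=\|w\|_{\dot H^{1/2}},\qquad
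Q(a,w)=\int_{\R^3}a_i\,w_k\,(R_iw_k+R_kw_i)\,dx .
\]
For $w\in V$ both $w$ and $R_iw$ lie in $L^4$, so $Q(\cdot,w)$ is a continuous linear form on $L^2$.

\begin{lemma}\label{energy}
For any two weak solutions with the same data, $X$ is bounded on $[0,T]$ and
\begin{equation}\label{id}
X(t)^2+2\int_0^tY^2\,dt'=\int_0^tQ(u+v,w)\,dt',\qquad 0\le t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_n$ be the Fourier projection onto $\{\frac1n\le|\xi|\le n\}$, and let $F=u\otimes u-v\otimes v$. By \eqref{prod} with $P=\Lambda^{-1}J_n$, \eqref{weak} and $w(0)=0$,
\[
\|J_nw(t)\|_{\dot H^{-1/2}}^2+2\int_0^t\|J_nw\|_{\dot H^{1/2}}^2\,dt'=2\int_0^t\la F_{ik},R_iJ_nw_k\ra\,dt'.
\]
Let $n\to\infty$. The left side converges monotonically. Since $F\in L^1(0,T;L^2)$ and $w\in L^\infty(0,T;L^2)$, the right side is bounded uniformly in $n$ and $t$, and dominated convergence applies to it. Finally, $2F_{ik}=(u+v)_iw_k+w_i(u+v)_k$, so $2\la F_{ik},R_iw_k\ra=Q(u+v,w)$.
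\end{proof}

The next lemma estimates $Q$ at a fixed time.

\begin{lemma}\label{Q}
Let $a,w\in V$, with $X<\infty$.

(i) If $a$ and $\na a$ are bounded, then $|Q(a,w)|\le C\|\na a\|_\infty X^2$.

(ii) For $j\ge0$ and $6\le m\le\infty$,
\[
|Q(\Delta_ja,w)|\le C2^{-j/2}\|\Delta_ja\|_m\,X^{\frac12-\frac3m}\,Y^{\frac32+\frac3m}.
\]
\end{lemma}

\begin{proof}
(i) On the half-space $\R^4_+=\{(x,x_4):x\in\R^3,\ x_4>0\}$ consider the harmonic field $\Psi=\Lambda^{-1}e^{-x_4\Lambda}w$. On the boundary, $-\pa_4\Psi=w$ and $\pa_i\Psi=R_iw$. Below, $\alpha$ runs from $1$ to $4$, while $i,k$ run from $1$ to $3$. Plancherel's theorem gives
\[
\int_{\R^4_+}|\na_{x,x_4}\Psi|^2=X^2,\qquad\int_{\R^4_+}|\na^2_{x,x_4}\Psi|^2=2Y^2<\infty .
\]
Thus $\Phi_k=a_i(x)(\pa_i\Psi_k+\pa_k\Psi_i)$ belongs to $H^1(\R^4_+)$, and Green's formula yields
\begin{align*}
Q(a,w)&=\int_{\R^3}(-\pa_4\Psi_k)\,\Phi_k\big|_{x_4=0}\,dx=\int_{\R^4_+}\pa_\alpha\Psi_k\,\pa_\alpha\Phi_k\\
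&=\int_{\R^4_+}\pa_\alpha\Psi_k\,(\pa_\alpha a_i)(\pa_i\Psi_k+\pa_k\Psi_i)
+\int_{\R^4_+}a_i\,\pa_\alpha\Psi_k\,(\pa_i\pa_\alpha\Psi_k+\pa_k\pa_\alpha\Psi_i).
\end{align*}
The first of the last two integrals is bounded by $C\|\na a\|_\infty X^2$. In the second, fix $\alpha$ and $x_4$, and put $f=\pa_\alpha\Psi(\cdot,x_4)\in V$. The integral in $x$ is then
\[
b(a,f,f)+b(f,f,a)=-b(f,a,f),
\]
which is at most $\|\na a\|_\infty\|f\|_2^2$ in absolute value. Summing in $\alpha$ and integrating in $x_4$ proves (i).

(ii) Write $w=w^l+w^h$, where $w^l$ is the Fourier projection of $w$ onto $\{|\xi|\le2^{j-2}\}$, and expand $Q$. The products of two low frequency factors have spectrum in $\{|\xi|\le2^{j-1}\}$, so they are orthogonal to $\Delta_ja$. Every other product contains a factor $w^h$ or $R_iw^h$, whose $L^2$ norm is at most $C2^{-j/2}Y$. By \eqref{sob} and \eqref{int}, the remaining factor has $L^{\frac{2m}{m-2}}$ norm at most
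\[
C\|w\|_{\dot H^{3/m}}\le CX^{\frac12-\frac3m}Y^{\frac12+\frac3m}.
\]
H\"older's inequality gives (ii).
\end{proof}

\noindent{\bf Case 1.} Assumption (a) holds.

By symmetry we may suppose that $r_1>-\frac12$. Since $u+v=2u-w$,
\begin{equation}\label{split}
Q(u+v,w)=2Q(u,w)-Q(w,w).
\end{equation}
Fix a time at which $u,v\in V$ and both Besov norms are finite. Given $\eps>0$, take the least $\lam=2^N$ such that \eqref{lam} holds for both $u$ and $v$, each with its own exponents.

\smallskip
{\bf Step 1.} Estimate of $Q(u,w)$.

Let $m=\max(p_1,6)$ and write $u=S_Nu+\sum_{j\ge N}\Delta_ju$. Lemma \ref{Q}, \eqref{low} and \eqref{high} with $s=\frac12$ give
\begin{equation}\label{lin}
|Q(u,w)|\le C\eps\big(\lam^2X^2+(\lam X)^{\frac12-\frac3m}Y^{\frac32+\frac3m}\big)\le C\eps(\lam^2X^2+Y^2).
\end{equation}

{\bf Step 2.} Estimate of $Q(w,w)$.

Applying \eqref{block} with $m=\infty$ to $u$ and to $v$, we find
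\[
\|\Delta_jw\|_3^3\le\|\Delta_jw\|_\infty\|\Delta_jw\|_2^2\le C\eps\sum_{i=1,2}(\lam/2^j)^{2/q_i}\,2^j\|\Delta_jw\|_2^2 .
\]
For $j<N$ we use $2^j\|\Delta_jw\|_2^2\le C4^jX^2=C(2^j/\lam)^2\lam^2X^2$. For $j\ge N$ we use $2^j\|\Delta_jw\|_2^2\le CY^2$. Since $0<2/q_i<2$, there is $\delta>0$, depending only on $q_1$ and $q_2$, such that
\[
\|\Delta_jw\|_3^3\le C\eps\,2^{-\delta|j-N|}(\lam^2X^2+Y^2),\qquad j\ge-1 .
\]
Taking cube roots and summing in $j$, and using that the $R_i$ are bounded on $L^3$, we obtain
\begin{equation}\label{cub}
|Q(w,w)|\le C\|w\|_3^3\le C\eps(\lam^2X^2+Y^2).
\end{equation}

Now fix $\eps$ so small that \eqref{split}--\eqref{cub} give $|Q(u+v,w)|\le\lam^2X^2+Y^2$. By \eqref{id} and \eqref{least},
\[
X(t)^2\le C\int_0^t\Big(1+\|u\|_{B^{r_1}_{p_1,\infty}}^{q_1}+\|v\|_{B^{r_2}_{p_2,\infty}}^{q_2}\Big)X^2\,dt'.
\]
Since $X$ is bounded, Gronwall's lemma shows that $X\equiv0$, that is, $u=v$.

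\medskip
\noindent{\bf Case 2.} Assumption (b) holds.

Let $a=u+v$, $M=\|a\|_{B^1_{\infty,\infty}}\in L^1(0,T)$ and $K=\sup_t\|w(t)\|_2^2$. For every integer $N\ge1$,
\[
\|\na S_Na\|_\infty\le CNM,\qquad\|a-S_Na\|_\infty\le C2^{-N}M .
\]
Apply Lemma \ref{Q}(i) to $S_Na$, and the trivial bound $|Q(g,w)|\le C\|g\|_\infty\|w\|_2^2$ to $g=a-S_Na$. This gives, with an absolute constant $C_0$,
\[
|Q(a,w)|\le C_0NM\,(X^2+2^{-N}K).
\]
Suppose that $X(t_0)=0$. By \eqref{id} and Gronwall's lemma applied to $X^2+2^{-N}K$,
\[
X(t)^2\le2^{-N}K\exp\Big\{C_0N\int_{t_0}^tM\,dt'\Big\},\qquad t\ge t_0 .
\]
Letting $N\to\infty$, we see that $X(t)=0$ as long as $C_0\int_{t_0}^tM\,dt'<\log2$. Since $X(0)=0$ and $M$ is integrable, finitely many such steps cover $[0,T]$. Hence $u=v$, and Theorem \ref{thm2} is proved.\qed

\end{document}
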